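\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\J}{\mathbb J}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\En}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Hydrodynamic limit for a nongradient SOS model]{Hydrodynamic limit and slope bounds for a nongradient solid-on-solid model of surface diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the 4th order degenerate equation
\[ \rho_t=-\big[\mu(\la)\,\la_{xx}\big]_{xx},\qquad \la=\sigma'(\rho),\]
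for the slope $\rho$ of a crystal surface from the one-dimensional solid-on-solid model with real heights and a general local mobility. Here $\sigma$ is the surface tension and $\mu$ is given by the Green--Kubo formula. This nongradient problem had been treated for the quadratic potential, without uniqueness of the limit. For convex potentials of linear growth, including $|z|$, we first show that all limit points are weak solutions, for all times. The main difficulties are the classification of closed functions for a non-Gaussian measure, and the degeneracy of the equation at infinite slope. For a class of potentials containing $|z|$ we then prove that $\mu$ is locally Lipschitz, and that the process converges to the unique strong solution as long as the latter exists. It exists globally if the surface is nearly flat or the mobility is nearly constant.
\end{abstract}

\maketitle

\section{Introduction}

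A corrugated crystal surface flattens because atoms diffuse along it. On large scales this relaxation is expected to follow a 4th order equation of Mullins type, whose coefficients are the surface tension and a slope-dependent mobility given by linear response; see Spohn \cite{Sp} and Krug, Dobbs and Majaniemi \cite{KDM}. The standard microscopic description is the solid-on-solid (SOS) model, and the problem is to derive the equation from it.

We consider the model with real heights, in the form introduced by Savu \cite{Sa}. The slopes $z_i=h_i-h_{i-1}\in\R$, $i\in\Z/N\Z$, have energy $H(z)=\sum_iV(z_i)$ and Gibbs measure $\pi=e^{-H}dz$. Moving mass between two adjacent columns displaces $z$ along
\[ s_i:=\delta_{i-1}-2\delta_i+\delta_{i+1},\qquad X_i:=\pd_{i-1}-2\pd_i+\pd_{i+1}.\]
Let $(\tau_iz)_x=z_{x+i}$ and $a_i=a\circ\tau_i$. The dynamics $z(t)$ is the $\pi$-reversible diffusion with Dirichlet form
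\begin{equation}\label{model}
N^4\sum_i\int a_i\,(X_iF)^2\,d\pi .
\end{equation}
We assume throughout:
\begin{itemize}
\item[(V)] $V$ is even, convex and $C^1$ on $\R\setminus\{0\}$, with $\int e^{-V}=1$ and $K:=V'(+\infty)\in(0,\infty)$;
\item[(A)] $a$ is a continuous function of $z_{-R},\dots,z_R$, and $\Lambda^{-1}\le a\le\Lambda$.
\end{itemize}
The SOS potential proper is $V=K|z|+\text{const}$. For $|\la|<K$ put
\[ p(\la):=\log\int e^{\la z-V}dz,\qquad \nu_\la:=e^{\la z-V-p(\la)}dz,\qquad m:=p'.\]
The surface tension $\sigma$ is the Legendre transform of $p$, so that $\sigma'=m^{-1}$. Let $E_\la$ denote expectation under $\nu_\la^{\otimes\Z}$. Let $\mathcal C$ be the set of bounded local $C^1$ functions with bounded gradient, and write $\Gamma_F$ for the formal sum $\sum_xF\circ\tau_x$. The Green--Kubo mobility, in variational form, is
\begin{equation}\label{GK}
\mu(\la):=\inf_{F\in\mathcal C}E_\la\big[a\,(1+X_0\Gamma_F)^2\big].
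\end{equation}
The prediction is that $\rho^N(t):=\frac1N\sum_iz_i(t)\delta_{i/N}$ converges to a solution of
\begin{equation}\label{pde}
\rho_t=-\big[\mu(\la)\la_{xx}\big]_{xx},\qquad \rho=m(\la),
\end{equation}
on $\T=\R/\Z$.

For constant $a$ the system is of gradient type, and such limits were obtained for Ginzburg--Landau models by Bertini, Landim and Olla \cite{BLO} and Nishikawa \cite{Ni}. Formal derivations for integer heights can be found in \cite{KDM,MW,Ka}. For nonconstant $a$ the closest earlier work is \cite{Sa}. Using Varadhan's nongradient method \cite{Va}, Savu proved that for \emph{quadratic} $V$ the limit points are weak solutions of \eqref{pde}. Her proof rests on a classification of closed functions for the Gaussian measure \cite{Sa2}. She left open the regularity of $\mu$ beyond continuity, and the uniqueness of the limit. As far as we know, no non-quadratic potential has been treated, and convergence of the whole sequence has not been proved for general $a$.

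\medskip
This paper has two aims. The first is to derive \eqref{pde} for every potential satisfying (V). The second is to prove regularity of $\mu$ and convergence to a unique limit, for a class of potentials that contains $|z|$.

\medskip
One key issue is that $m(\la)$ blows up as $|\la|\to K$. Since the energy grows only linearly, it does not prevent $\rho^N$ from concentrating into macroscopic cliffs, and \eqref{pde} degenerates there. We deal with this by the idea of Gao, Lu and Wang \cite{GLW}. For a continuum model of epitaxial growth, they bound the norm of the sub-differential of a convex energy along its gradient flow, and convert that bound into a pointwise distance from the singularity. In our problem this norm is $\|\la_{xx}\|_{L^2}$. The microscopic entropy production bounds it for a.e.\ time, which excludes cliffs. For strong solutions it satisfies a differential inequality, which gives existence and exponential decay.

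The other issue is the mobility. We classify closed functions by a Bochner identity, in the spirit of \cite{BE,HS}. It uses the convexity of $V$ and needs no spectral gap for the conservative dynamics. The regularity of $\mu$, which for second order models is obtained by differentiating the cell problem \cite{LOV,Be}, will follow from a comparison of fluxes under convolution and dilation.

\medskip
We write $\|\cdot\|$ for the $L^2$ norm, $H^s=H^s(\T)$, and $\mathcal P$ for the trigonometric polynomials. The space $\mathcal P'$ carries the topology of convergence of Fourier coefficients.

\begin{defn}\label{def}
A curve $\rho\in C([0,T];H^{-2})$ is a \emph{weak solution} of \eqref{pde} with datum $\rho_0$ if there is $\la\in L^2(0,T;H^2)$ such that $\max|\la(t)|<K$ and $\rho(t)=m(\la(t))$ for a.e.\ $t$, and
\[ \langle\rho(t),\phi\rangle=\langle\rho_0,\phi\rangle-\int_0^t\!\!\int_\T\mu(\la)\la_{xx}\phi_{xx}\,dx\,ds\qquad\text{for all }t\in[0,T],\ \phi\in\mathcal P.\]
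It is a \emph{strong solution} if in addition $\sup|\la|<K$, $\la\in L^\infty(0,T;H^2)$ and $\la_t\in L^2(0,T;L^2)\cap L^1(0,T;C(\T))$.
\end{defn}

Let $f_t$ be the density of $z(t)$ with respect to $\pi$, and $\Ent f:=\int f\log f\,d\pi$. Our results are the following.

\begin{thm}\label{thm1}
Assume \textup{(V)}, \textup{(A)} and $\Ent f_0\le C_0N$. Assume that $\rho^N(0)\to\rho_0$ in probability in $\mathcal P'$, where $\rho_0$ is a finite signed measure. Then for every $T>0$ the laws of $\rho^N$ on $C([0,T];\mathcal P')$ are tight, and every limit point is concentrated on weak solutions of \eqref{pde} with datum $\rho_0$.
\end{thm}

For the second theorem we need a form of self-decomposability:
\begin{itemize}
\item[(S)] For each compact $I\subset(-K,K)$ there is $C_I$ with the following property. Given $\la,\la'\in I$ and $\vep=C_I|\la-\la'|$, there is a random variable $\zeta$, independent of $z\sim\nu_\la$, such that $(z+\zeta)/(1+\vep)\sim\nu_{\la'}$.
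\end{itemize}
It holds for $K|z|$ and for $K\log\cosh z$; see the end of Section \ref{sec2}. For $a\in C^2$ put
\[ [a]:=\|\nabla a\|_\infty+\|\nabla^2a\|_\infty+\|z\cdot\nabla a\|_\infty .\]

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, assume also \textup{(S)}, $[a]<\infty$, and $\rho_0=m(\la_0)$ with $\la_0\in H^2$ and $\max|\la_0|<K$. Then:
\begin{enumerate}[(i)]
\item The mobility $\mu$ is locally Lipschitz on $(-K,K)$.
\item There are $T^*\in(0,\infty]$ and a function $\rho$ which is a strong solution on $[0,T]$ for every $T<T^*$. If $T^*<\infty$, then $\|\la_{xx}(t)\|\to\infty$ as $t\uparrow T^*$.
\item Every weak solution with datum $\rho_0$ coincides with $\rho$ before $T^*$.
\item For $T<T^*$ and $\phi\in\mathcal P$, we have $\sup_{t\le T}|\langle\rho^N(t)-\rho(t),\phi\rangle|\to0$ in probability.
\item For each $B>0$ there is $\vep_0=\vep_0(V,\Lambda,R,B)>0$ such that, if
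\begin{equation}\label{small}
\|\rho_0\|_{L^1}+\|(\la_0)_{xx}\|+[a]\le B\qquad\text{and}\qquad [a]\,\|(\la_0)_{xx}\|\le\vep_0,
\end{equation}
then $T^*=\infty$, the slope $\rho$ is bounded, and $\|\rho(t)-\int\rho_0\|_{L^\infty}\le Ce^{-ct}$.
\end{enumerate}
\end{thm}

Neither theorem assumes local equilibrium at $t=0$. Two questions are not answered here. We do not treat integer heights. We also do not know whether $T^*$ can be finite when \eqref{small} fails; after such a time only Theorem \ref{thm1} would apply.

\medskip
Section \ref{sec2} contains the two facts we need about the mobility. In Section \ref{sec3} we take limits in the entropy production and prove Theorem \ref{thm1}. Section \ref{sec4} treats the sub-differential of the energy and the a priori estimate, and concludes with the proof of Theorem \ref{thm2}.

\section{A Bochner approach for the mobility}\label{sec2}

Fix $|\la|<K$, and write $E=E_\la$ and $L^2=L^2(\nu_\la^{\otimes\Z})$. The adjoint of $X_i$ is $X_i^*=-X_i+X_iH$, independently of $\la$. For $\xi\in L^2$ put $\xi_i:=\xi\circ\tau_i$. We call $\xi$ \emph{closed} if
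\[ E[\xi_i\,X_j^*\psi]=E[\xi_j\,X_i^*\psi]\qquad\text{for all $i,j$ and all local }\psi\in C_c^\infty .\]
Let $\X$ be the closure in $L^2$ of $\{X_0\Gamma_F:F\in\mathcal C\}$. Constants and elements of $\X$ are closed. Moreover
\begin{equation}\label{pair}
E[\xi\,X_0\Gamma_F]=\sum_iE[\xi_i\,X_iF].
\end{equation}
Since $\sum_iX_iF=0$, elements of $\X$ have mean zero. Hence $\Lambda^{-1}\le\mu\le\Lambda$. As an infimum of continuous functions, $\mu$ is Borel.

We use the following facts repeatedly. Since $V$ is Lipschitz, translations of boundedly many coordinates by bounded amounts are uniformly bounded on $L^2$. Approximating by local functions, we see that such translations tend strongly to the identity when the amounts tend to zero, or when the coordinates move off to infinity.

\begin{lem}\label{closed}
The space of closed functions is $\R\oplus\X$. Consequently, if $\xi$ is closed and $a\xi\perp\X$, then $E[a\xi]=\mu(\la)E\xi$.
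\end{lem}

\begin{proof}
Let $\xi$ be closed and orthogonal to $\X$. We show that $\xi$ is constant. By \eqref{pair}, cut-off and mollification,
\begin{equation}\label{harm}
\sum_iE[\xi_i\,X_iF]=0\qquad\text{for every local $F\in L^2$ with all }X_iF\in L^2 .
\end{equation}

{\em (1) A Bochner identity with difference quotients.}
For $0<h\le1$ put
\[ T^hg(z):=g(z+hs_0),\qquad D:=\frac{T^h-1}h,\qquad \zeta:=\frac1h\int_0^hT^t\xi\,dt .\]
Closedness gives $X_i\zeta=D\xi_i$ in the weak sense. Let $E^n$ be the conditional expectation given $z_{-n},\dots,z_n$, and let $\zeta^n=E^n\zeta$. Then $X_i\zeta^n=E^nD\xi_i$ for $|i|<n$, and $X_i\zeta^n=0$ for $|i|>n+1$. For the four remaining indices, integration by parts in the outer variables gives
\[ X_i\zeta^n=E^nD\xi_i-E^n\Big[(\zeta-\zeta^n)\sum_{|x|>n}s_i(x)\big(V'(z_x)-\la\big)\Big].\]
This tends to $0$ in $L^2$ as $n\to\infty$, because $\zeta^n\to\zeta$ and $\|D\xi_i\|\to0$ as $|i|\to\infty$.

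We use \eqref{harm} with $F=D^*\zeta^n=(wT^{-h}\zeta^n-\zeta^n)/h$, where $w=e^{H(z)-H(z-hs_0)}$ is bounded and Lipschitz. Since $X_iF=D^*X_i\zeta^n+h^{-1}(X_iw)T^{-h}\zeta^n$, we get
\[ \sum_iE[D\xi_i\,X_i\zeta^n]+\sum_iE\big[T^h\xi_i\;D(X_iH)\;\zeta^n\big]=0 .\]
For $|x|\le1$ define
\[ \eta_x:=\xi_{x-1}-2\xi_x+\xi_{x+1},\qquad k_x:=\frac{V'(z_x+hs_0(x))-V'(z_x)}{hs_0(x)}\in[0,2K/h].\]
Letting $n\to\infty$, by monotone convergence in the first sum, we obtain
\begin{equation}\label{boch}
S_h:=\sum_{i\in\Z}\|D\xi_i\|^2=-\sum_{|x|\le1}s_0(x)\,E\big[k_x\,(T^h\eta_x)\,\zeta\big]<\infty .
\end{equation}

{\em (2) A trace inequality.} We claim that, uniformly in $h$,
\begin{equation}\label{trace}
E[k_xg^2]\le C\|g\|\,(\|g\|+\|Dg\|)\qquad\text{for }g\in L^2 .
\end{equation}
Freeze all variables except $z_{-1},z_0,z_1$, and let $\varphi$ be $g^2$ times the density of these three. Along almost every orbit $z+h\Z s_0$ the sum of $k_x$ telescopes and is at most $2K/h$, while $\sup\varphi\le\sum|T^h\varphi-\varphi|$. Integrating over the orbits gives $\int k_x\varphi\le 2K\int|D\varphi|$. The logarithm of the density is Lipschitz, so \eqref{trace} follows.

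Now \eqref{boch} and \eqref{trace} yield $S_h\le C\|\xi\|(\|\xi\|+S_h^{1/2})$. Thus $S_h$ is bounded, $X_0\xi_i\in L^2$, and $\sum_i\|X_0\xi_i\|^2\le\liminf_{h\to0}S_h$.

{\em (3) The sign.} By \eqref{trace}, replacing $T^h\eta_x$ by $\eta_x$ and $\zeta$ by $\xi$ in \eqref{boch} makes an error $o(1)$ as $h\to0$. The function
\[ y\mapsto\nu_\la(y)\,E[\eta_x\xi\mid z_x=y]\]
belongs to $W^{1,1}(\R)$, because $X_0(\eta_x\xi)\in L^1$ and $s_0(x)\ne0$. We take its bounded continuous version. The measures $k_x\,dz_x$ converge narrowly to the finite measure $V''\ge0$. Shifting the term of index $x$ by $-x$, and using $\sum_xs_0(x)\xi_{-x}=\eta_0$, we find
\[ \lim_{h\to0}S_h=-\int\nu_\la(y)\,E[\eta_0^2\mid z_0=y]\,V''(dy)\le0 .\]
Hence $X_j\xi=0$ for all $j$.

{\em (4) Conclusion.} The function $\xi$ is invariant under translation by $y(\delta_x-2\delta_{x+n}+\delta_{x+2n})$, which lies in the span of the $s_j$. Letting $n\to\infty$ shows that it is invariant under translation by $y\delta_x$, for all $y$ and $x$. So $\xi$ is tail measurable, hence constant.

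For the last assertion, let $\xi^*\in1+\X$ minimize $E[a(\xi^*)^2]$. Then $a\xi^*\perp\X$ and $E[a\xi^*]=\mu(\la)$. The function $\xi':=\xi-(E\xi)\xi^*$ is closed with mean zero, so it lies in $\X$. Since $a\xi'\perp\X$, it vanishes.
\end{proof}

\begin{lem}\label{lip}
Assume \textup{(S)} and $[a]<\infty$. On each compact interval $I\subset(-K,K)$, the function $\mu$ is Lipschitz with constant at most $C(V,\Lambda,R,I)\,([a]+[a]^2)$.
\end{lem}

\begin{proof}
Let $\la,\la'\in I$. The flux $j:=a\xi^*/\mu(\la)$ satisfies
\[ j\perp\X,\qquad E_\la j=1,\qquad E_\la[j^2/a]=1/\mu(\la).\]
Let $(\zeta_x)$ be independent copies of the variable in (S), independent of $z\sim\nu_\la^{\otimes\Z}$. Put $z'=(z+\zeta)/(1+\vep)$ and $j'(z')=E[j(z)\mid z']$.

For $F\in\mathcal C$, the function $\tilde F(z):=E_\zeta F(z')$ belongs to $\mathcal C$, and
\[ E[j'\,(X_0\Gamma_F)(z')]=(1+\vep)\,E_\la[j\,X_0\Gamma_{\tilde F}]=0 .\]
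Also $Ej'=1$. Therefore $1=E_{\la'}[j'(1+X_0\Gamma_F)]$ for all $F\in\mathcal C$. The Cauchy--Schwarz and Jensen inequalities give
\[ \frac1{\mu(\la')}\le E\Big[\frac{j'(z')^2}{a(z')}\Big]\le E_\la\Big[j(z)^2\,E_\zeta\frac1{a(z')}\Big].\]
The mean of $\zeta_x$ is $(1+\vep)m(\la')-m(\la)$ and its variance is $(1+\vep)^2m'(\la')-m'(\la)$. Both are $O(\vep)$. Removing the dilation changes $1/a$ by at most $\Lambda^2[a]\vep$. Taylor's formula in $\zeta$ then shows that
\[ \Big|E_\zeta\frac1{a(z')}-\frac1{a(z)}\Big|\le C([a]+[a]^2)\vep\]
uniformly in $z$. Hence $1/\mu(\la')\le1/\mu(\la)+C([a]+[a]^2)\vep$. Exchanging $\la$ and $\la'$ finishes the proof.
\end{proof}

We now check (S) for the two examples. Comparing Laplace transforms shows that $\nu_\la$ is the law of
\[ \sum_{q}\Big(\frac{e_q}{q-\la}-\frac{e_q'}{q+\la}\Big),\]
where $e_q,e'_q$ are independent standard exponential variables. For $K|z|$ the sum has the single term $q=K$. For $K\log\cosh z$ it runs over $q=K,K+2,\dots$ and converges in $L^2$. With $C_I=(K-\max_I|\la|)^{-1}$ we have $(1+\vep)/(q\mp\la')\ge1/(q\mp\la)$. An exponential variable of mean $\beta'\ge\beta$ is the sum of one of mean $\beta$ and an independent variable, which is $0$ with probability $\beta/\beta'$ and otherwise exponential of mean $\beta'$. Applying this to each term gives (S).

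\section{An entropy approach for weak solutions}\label{sec3}

We begin with the separation estimate, which plays the role of the lower bound in \cite{GLW}.

\begin{lem}\label{sep}
Let $\la\in H^2$ satisfy $|\la|<K$ a.e., $\int|m(\la)|\le A$ and $\|\la_{xx}\|\le M$. Then $\max|\la|\le K-\delta$ for some $\delta=\delta(V,A,M)>0$.
\end{lem}

\begin{proof}
For $l\in[0,K)$ the density of $\nu_l$ has logarithmic derivative at least $l-K$. Conditioned on $z\ge0$, an event of probability at least $1/2$, the measure $\nu_l$ therefore dominates the exponential law of mean $1/(K-l)$. The negative part of $z$ has bounded mean. By symmetry $|m(l)|\ge\frac1{2(K-|l|)}-C$ for all $|l|<K$, and so $\int(K-|\la|)^{-1}dx\le A':=2(A+C)$.

Let $x_0$ be a maximum point of $\la$, and let $d=K-\la(x_0)\ge0$. Since $\la_x(x_0)=0$, we have $K-\la(x)\le d+M|x-x_0|^{3/2}$. Hence $A'\ge2r/(d+Mr^{3/2})$ for $0<r\le1/2$. The choice $r=\min\{1/2,(A'M)^{-2}\}$ gives $d\ge r/A'$. The minimum is treated in the same way.
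\end{proof}

Put $U_i:=N^2X_if_t$. We use two standard properties of the semigroup of \eqref{model}. The first is the entropy production bound, on which the method of \cite{GPV} rests:
\begin{equation}\label{ent}
\Ent f_t\le C_0N,\qquad \int_0^\infty\frac1N\sum_i\int\frac{U_i^2}{f_t}\,d\pi\,dt\le\Lambda C_0 .
\end{equation}
The second is the weak form of the forward equation. For $\Phi(t,z)$ of class $C^1$, bounded with bounded derivatives,
\begin{equation}\label{fwd}
\int f_t\Phi\,d\pi\Big|_{t=0}^{t=T}=\int_0^T\!\!\int\Big(f_t\,\pd_t\Phi-N^2\sum_ia_iU_i\,X_i\Phi\Big)d\pi\,dt .
\end{equation}
We also use integration by parts. If $\mathcal V=\sum_xv_x\pd_x$ is a linear combination of the $X_i$, and $\Psi$ is bounded and Lipschitz, then
\begin{equation}\label{ibp}
\int(\mathcal Vf_t)\,\Psi\,d\pi=\int f_t\Big(\Psi\sum_xv_xV'(z_x)-\mathcal V\Psi\Big)d\pi .
\end{equation}
The entropy inequality and \eqref{ent} give, for all $\gamma,r>0$,
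\begin{equation}\label{mom}
\int\frac1N\sum_i|z_i|\,f_t\,d\pi\le C,\qquad
\int\frac1N\sum_i\mathbf 1_{\{|z_i|<r\}}f_t\,d\pi\le\frac{C_0+\log(1+Ce^\gamma r)}\gamma .
\end{equation}

By a \emph{cylinder function} we mean a smooth function $\Phi$ of finitely many Fourier coefficients, bounded with bounded derivatives. Its differential is $\Phi'(\rho)\in\mathcal P$. For $\rho=m(\la)$ with $\la\in H^2$, set
\[ \mathcal A\Phi(\rho):=-\int_\T\mu(\la)\la_{xx}\,\big(\Phi'(\rho)\big)_{xx}\,dx .\]

\begin{lem}\label{main}
Assume $\Ent f_0\le C_0N$. Suppose that along a subsequence the law of $\rho^N(t)$ converges to $\Q_t$ for every $t\in[0,T]$. Then for $dt\,\Q_t$-a.e.\ $(t,\rho)$ we have $\rho=m(\la)$, with $\la\in H^2$ and $\max|\la|<K$. Moreover $\int_0^T\!\int\|\la_{xx}\|^2d\Q_t\,dt\le\Lambda C_0$, and for every cylinder function $\Phi$,
\begin{equation}\label{liou}
\int\Phi\,d\Q_T-\int\Phi\,d\Q_0=\int_0^T\!\!\int\mathcal A\Phi\,d\Q_t\,dt .
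\end{equation}
\end{lem}

\begin{proof}
{\em Step 1. Limit objects.} We combine two-scale convergence \cite{Ng} with the compactification of \cite{DM}. Let $\langle z\rangle=\sqrt{1+z^2}$. Let $\mathcal M$ be the space of finite positive measures on $\T\times[-\infty,\infty]$, with the weak topology, and define
\[ \omega^N:=\frac1N\sum_i\langle z_i\rangle\,\delta_{(i/N,\,z_i)}\in\mathcal M .\]
For $\omega\in\mathcal M$, let $\omega[\psi]$ be the marginal on $\T$ of $\psi(z)\langle z\rangle^{-1}\omega$. Thus $\rho^N=\omega^N[z]$. On $[0,T]\times\mathcal M\times\T\times\R^\Z$ define $\M^N$ by
\[ \int G\,d\M^N=\int_0^T\frac1N\sum_i\int G(t,\omega^N,i/N,\tau_iz)\,f_t\,d\pi\,dt,\]
and define $\J^N$ by the same formula with $U_i$ in place of $f_t$.

By \eqref{mom} the $\M^N$ are tight. By \eqref{ent}, $|\int G\,d\J^N|^2\le\Lambda C_0\int G^2d\M^N$. Along a further subsequence, therefore,
\[ \M^N\to\M,\qquad\J^N\to\xi\,\M,\qquad\int\xi^2\,d\M\le\Lambda C_0 ,\]
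and the integrals converge for every bounded $G$ that is continuous $\M$-a.e.

The marginal of $\M$ in $(t,\omega,x)$ has the form $\Q\otimes dx$, and the image of $\Q$ under $(t,\omega)\mapsto(t,\omega[z])$ is $dt\,\Q_t$. The conditional law of $z$ given $(t,\omega,x)$ is shift invariant. By \eqref{mom} we have $\M(z_0=0)=0$, so the possible jump of $V'$ at $0$ does not affect any of the limits below. For $\Q$-a.e.\ $(t,\omega)$ we have $\omega[1]=dx$. Hence $\omega[V']=\la(x)dx$ for some function $\la$ with $|\la|\le K$.

As macroscopic test functions we use
\[ \chi(t,\omega)=\chi_0\big(t,\ \omega(\T\times[-\infty,\infty]),\ \langle\omega[\psi_1],\phi_1\rangle,\dots,\langle\omega[\psi_k],\phi_k\rangle\big).\]
Here $\chi_0\in C_c^\infty$, $\phi_l\in\mathcal P$, and the $\psi_l$ are smooth with bounded derivative, with $\psi_l/\langle z\rangle$ continuous on $[-\infty,\infty]$. These functions determine measures on $[0,T]\times\mathcal M$. Each of them satisfies $|\pd_x\chi(t,\omega^N)|\le C/N$, and on its support $\frac1N\sum_i\langle z_i\rangle\le C$. Below, $\phi\in\mathcal P$ and $\phi_b=\phi(b/N)$.

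\smallskip
{\em Step 2. The chemical potential is in $H^2$.} Apply \eqref{ibp} with $\Psi=\chi$ and $\mathcal V=N\sum_i\phi_iX_i$. Then $v_x=N^{-1}\phi_{xx}(x/N)+O(N^{-2})$ and $\mathcal V\chi=O(1/N)$. In the limit,
\[ \int\chi\,\phi\,\xi\,d\M=\int\chi\int_\T\la\,\phi_{xx}\,dx\,d\Q .\]
Consequently $\la\in H^2$ for $\Q$-a.e.\ $(t,\omega)$, and
\begin{equation}\label{mean}
\la_{xx}(x)=E_\M[\xi\mid t,\omega,x].
\end{equation}
This gives the stated bound on $\la_{xx}$.

\smallskip
{\em Step 3. Local equilibrium.} Let $\ell=\lfloor\vep N\rfloor$, with $\vep$ small, and put
\[ \mathcal V_b:=\pd_b-\frac1{2\ell}\sum_{k=\ell+1}^{2\ell}(\pd_{b+k}+\pd_{b-k}).\]
Since $\pd_{b+k}+\pd_{b-k}-2\pd_b=\sum_{|i|<k}(k-|i|)X_{b+i}$, the field $\mathcal V_b$ is a combination of the $X_i$ with coefficients bounded by $\ell$.

Let $\psi$ be either a local $C_c^\infty$ function, or a smooth function of $z_0$ that is affine near $+\infty$ and near $-\infty$ and vanishes on $[-1,1]$. Put $\Psi_b=\chi\,\phi_b\,\psi(\tau_bz)$. In both cases $\frac1N\sum_b|\Psi_b|\le C$, and therefore
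\[ \Big|\int_0^T\frac1N\sum_b\int(\mathcal V_bf_t)\Psi_b\,d\pi\,dt\Big|\le\frac{C\ell}{N}\int_0^T\frac1N\sum_i\int|U_i|\,d\pi\,dt\le C\vep .\]
By \eqref{ibp}, up to an error $O(1/N)$ the integral on the left equals
\[ \int_0^T\!\!\int\chi\,\frac1N\sum_b\phi_b\Big[\big(V'(z_b)-\la^N_\vep(b)\big)\psi(\tau_bz)-(\pd_0\psi)(\tau_bz)\Big]f_t\,d\pi\,dt .\]
Here $\la^N_\vep(b)$ is the average of $V'(z_y)$ over $\ell<|y-b|\le2\ell$. If $\omega^N\to\omega$ and $\omega$ does not charge $\{z=0\}$, then $\la^N_\vep$ converges uniformly to the corresponding average of $\la$. We let $N\to\infty$, and then $\vep\to0$ using the continuity of $\la$.

For $\psi$ of the first kind, the conclusion is that the conditional law $\varpi$ of $z$ given $(t,\omega,x)$ satisfies
\[ \int\big[\pd_0\psi-(V'(z_0)-\la(x))\psi\big]d\varpi=0 .\]
By shift invariance the same holds for every coordinate. Hence each finite-dimensional marginal of $\varpi$ is a constant multiple of $\prod_ye^{\la(x)z_y-V(z_y)}dz_y$. Since $\varpi$ is a probability measure, $|\la(x)|<K$ and $\varpi=\nu_{\la(x)}^{\otimes\Z}$. In particular, the restriction of $\omega$ to $\T\times\R$ is $\langle z\rangle\nu_{\la(x)}(dz)\,dx$. Thus $m(\la)\in L^1$, and Lemma \ref{sep} gives $\max|\la|<K$.

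For $\psi$ of the second kind, the conclusion is
\[ \omega[V'\psi]-\la\,\omega[\psi]=\omega[\psi']\qquad\Q\text{-a.e.}\]
For integers $n\ge1$, choose $\psi$ with $\psi=0$ on $(-\infty,n]$, $0\le\psi'\le1$, and $\psi'=1$ near $+\infty$. Because $\max\la<K$, there is $\delta>0$ such that $V'-\la\ge\delta$ on the support of $\psi$ for all large $n$. Hence
\[ \delta\,\omega(\T\times\{+\infty\})\le\omega[\psi'](\T)\le\frac{\omega(\T\times[-\infty,\infty])}{n}\longrightarrow0 .\]
The same argument applies at $-\infty$. So there is no concentration, $\rho=m(\la)$, and $\omega$ is $\Q$-a.e.\ a function of $\rho$.

\smallskip
{\em Step 4. Identification of the current.} We show that for a.e.\ $(t,\omega,x)$ the function $\xi(t,\omega,x,\cdot)$ satisfies the hypotheses of Lemma \ref{closed} with parameter $\la(x)$.

The identity $X_jU_i=X_iU_j$ holds in the sense of distributions. Hence, with $\Psi_b$ as above and $\psi$ of the first kind,
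\[ \int U_{b+i}\,X_{b+j}^*\Psi_b\,d\pi=\int U_{b+j}\,X_{b+i}^*\Psi_b\,d\pi .\]
Average over $b$ and integrate in time. The terms in which $\chi$ is differentiated are $O(1/N)$. In the limit,
\[ \int\chi\,\phi\;E_{\la(x)}\big[\xi_iX_j^*\psi-\xi_jX_i^*\psi\big]\,dx\,d\Q=0 .\]
Letting $\psi$ run through a countable dense family, we find that $\xi$ is closed.

Next, let $\chi$ be a cylinder function of $\rho$ times a smooth function of $t$, and let $F\in\mathcal C$. Apply \eqref{fwd} to
\[ \Phi=N^{-3}\chi(t,\rho^N)\sum_b\phi_bF(\tau_bz).\]
Both $\Phi$ and $\pd_t\Phi$ are $O(N^{-2})$, and $X_i\chi=O(N^{-3})$. Therefore
\[ N^3X_i\Phi=\chi\,\phi_i\,(X_0\Gamma_F)(\tau_iz)+O(1/N),\]
and the limit of \eqref{fwd} is $\int\chi\,\phi\,a\,\xi\,X_0\Gamma_F\,d\M=0$. Since $\omega$ is a function of $\rho$, these test functions suffice to conclude that $a\xi\perp\X$ a.e. Lemma \ref{closed} and \eqref{mean} now give
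\begin{equation}\label{cur}
E_\M[a\xi\mid t,\omega,x]=\mu(\la(x))\,\la_{xx}(x).
\end{equation}

Finally, for a cylinder function $\Phi$ we have $N^3X_i[\Phi(\rho^N)]=(\Phi'(\rho^N))_{xx}(i/N)+O(1/N)$. Passing to the limit in \eqref{fwd} and using \eqref{cur}, we obtain \eqref{liou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\phi\in\mathcal P$. Consider first the stationary process. By the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT}, each increment of $\langle\rho^N,\phi\rangle$ is half the difference of the increments of a forward and a backward continuous martingale. Their quadratic variations grow at rate
\[ 2N^4\sum_ia_i\big(X_i\langle\rho^N,\phi\rangle\big)^2\le C/N .\]
Hence the event that $\langle\rho^N,\phi\rangle$ oscillates by more than $\vep$ on some subinterval of $[0,T]$ of length $\delta$ has stationary probability at most $C\delta^{-1}e^{-cN\vep^2/\delta}$. The law of our process has entropy at most $C_0N$ relative to the stationary law. By the entropy inequality, the probability of this event has $\limsup_N$ at most $C\delta/\vep^2$. This proves tightness.

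Let $\mathbb P$ be a limit point. By Lemma \ref{main}, $\mathbb P$-a.s.\ we have $\rho(t)=m(\la(t))$ and $\max|\la(t)|<K$ for a.e.\ $t$, with $\la\in L^2(0,T;H^2)$.

Fix $s<t$ and a continuous function $Z$ of the path on $[0,s]$, with $1\le Z\le2$. Weight the law of the process by $Z$ and normalize. The density at time $s$ is then at most $2f_s$, so its entropy is $O(N)$. By the Markov property it evolves under the same semigroup. Lemma \ref{main}, applied on $[s,t]$, gives
\[ E_{\mathbb P}\Big[Z\Big(\Phi(\rho(t))-\Phi(\rho(s))-\int_s^t\mathcal A\Phi(\rho(r))\,dr\Big)\Big]=0 .\]
Thus $\Phi(\rho(t))-\int_0^t\mathcal A\Phi(\rho(r))\,dr$ is a continuous martingale for every cylinder function $\Phi$. Since $\mathcal A(\Phi^2)=2\Phi\,\mathcal A\Phi$, It\^o's formula shows that its quadratic variation vanishes. So it is constant. Taking $\Phi=\arctan\langle\rho,\phi\rangle$ yields the identity in Definition \ref{def}. That identity also shows that $\rho\in H^1(0,T;H^{-2})$.
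\end{proof}

\section{Strong solutions and uniqueness}\label{sec4}

In this section the hypotheses of Theorem \ref{thm2} are in force, and $J:=\mu(\la)\la_{xx}$.

\subsection{The sub-differential and weak-strong uniqueness}

On the Hilbert space $H^{-2}$, with dual $H^2$, define
\[ \En(\rho):=\sup\Big\{\langle\rho,\phi\rangle-\int_\T p(\phi)\,dx\ :\ \phi\in H^2,\ \max|\phi|<K\Big\}.\]
This functional is convex and lower semi-continuous, and it satisfies $\En(\rho)\ge\frac K2|\rho|(\T)-p(K/2)$. If $\rho=m(\la)$ with $\la\in H^2$ and $\max|\la|<K$, the supremum is attained at $\phi=\la$. Hence $\En(\rho)=\int\sigma(\rho)$ and $\la\in\pd\En(\rho)$.

We recall the chain rule \cite[Lemme 3.3]{Br}. Let $\En$ be proper, convex and lower semi-continuous on a Hilbert space. If $\rho$ is of class $H^1$ in time, and $\la(t)\in\pd\En(\rho(t))$ a.e.\ with $\la$ square integrable, then $\En(\rho(t))$ is absolutely continuous on $[0,T]$, with derivative $\langle\rho_t,\la\rangle$. Consequently every weak solution satisfies
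\begin{equation}\label{energy}
\frac d{dt}\En(\rho)=-\int_\T J\la_{xx}\,dx\le0,\qquad\sup_t|\rho(t)|(\T)<\infty .
\end{equation}

\begin{lem}\label{ws}
A weak solution $\rho$ and a strong solution $\bar\rho$ on $[0,T]$ with the same datum coincide.
\end{lem}

\begin{proof}
We use the relative entropy method of \cite{Da}. Put
\[ \mathcal H(t):=\En(\rho)-\langle\rho,\bar\la\rangle+\int_\T p(\bar\la)\,dx .\]
The curve $\rho$ is absolutely continuous in $H^{-2}$ and bounded as a measure. The curve $\bar\la$ is absolutely continuous in $C(\T)$ and bounded in $H^2$. So $\langle\rho,\bar\la\rangle$ is absolutely continuous and obeys the product rule. Thus $\mathcal H$ is absolutely continuous, and $\mathcal H(0)=0$. For a.e.\ $t$,
\[ \mathcal H=\int_\T b\,dx,\qquad b:=\int_{\bar\rho}^\rho\big(\sigma'(r)-\bar\la\big)dr\ \ge\ c\min\{|\rho-\bar\rho|^2,|\rho-\bar\rho|\}.\]
Let $Q:=\rho-\bar\rho-m'(\bar\la)(\la-\bar\la)$. By \eqref{energy} and the equation $m'(\bar\la)\bar\la_t=-\bar J_{xx}$,
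\[ \mathcal H'=-\int J(\la-\bar\la)_{xx}-\int\bar\la_t(\rho-\bar\rho)
=-\int(J-\bar J)(\la-\bar\la)_{xx}-\int\bar\la_t\,Q .\]
We claim that
\[ |Q|+|\mu(\la)-\mu(\bar\la)|^2\le Cb .\]
Where $|\rho-\bar\rho|\le1$, this follows from Taylor's formula and Lemma \ref{lip}, because $\bar\rho$ is bounded. Elsewhere it follows from the boundedness of $\mu$ and from $|Q|\le|\rho-\bar\rho|+C$. Writing
\[ J-\bar J=\mu(\la)(\la-\bar\la)_{xx}+(\mu(\la)-\mu(\bar\la))\bar\la_{xx}\]
and using Young's inequality, we get
\[ \mathcal H'\le C\big(\|\bar\la_{xx}\|_{L^\infty}^2+\|\bar\la_t\|_{L^\infty}\big)\mathcal H .\]
Since $\bar J_{xx}=-m'(\bar\la)\bar\la_t\in L^2(0,T;L^2)$, the coefficient is integrable in time. Gronwall's lemma gives $\mathcal H\equiv0$.
\end{proof}

\subsection{The a priori estimate}

\begin{lem}\label{exist}
Let $\|\rho_0\|_{L^1}+\|(\la_0)_{xx}\|+[a]\le B$. Then a strong solution exists on $[0,T_0]$, where $T_0=T_0(V,\Lambda,R,B)>0$. If \eqref{small} holds with $\vep_0$ small enough, then it exists for all times, with $\max|\la(t)|\le K-\delta$ and $\|\la_{xx}(t)\|\le Ce^{-ct}$.
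\end{lem}

\begin{proof}
We first mollify $\mu$ and $\la_0$, without changing the notation. The equation
\[ m'(\la)\la_t=-J_{xx}\]
is then quasilinear and parabolic with smooth coefficients. It has a smooth solution for a short time \cite{MM}. The constants below depend on $V,\Lambda,R,B$, but not on the mollification. Put
\[ \mathcal D:=\int\mu(\la)\la_{xx}^2\,dx,\qquad W:=\int m'(\la)\la_t^2\,dx .\]
We have $\frac K2|\rho|-C\le\sigma(\rho)\le K|\rho|$, so \eqref{energy} bounds $\|\rho(t)\|_{L^1}$. Also $\mathcal D(0)\le\Lambda B^2$.

We work on a time interval where $\mathcal D\le\Lambda B^2+1$. There Lemma \ref{sep} gives $|\la|\le K-\delta$. Hence $W$, $\|\la_t\|^2$ and $\|J_{xx}\|^2$ are comparable, and $|\mu'(\la)|\le C[a]$ by Lemma \ref{lip}. Both $J$ and $\la_t$ vanish somewhere, because $\la_{xx}$ and $m'(\la)\la_t$ have mean zero. For a periodic function $g$ with a zero,
\begin{equation}\label{gn}
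\|g\|\le C\|g_{xx}\|,\qquad\|g\|_{L^\infty}\le C\|g\|^{3/4}\|g_{xx}\|^{1/4}.
\end{equation}

{\em (1) The norm of the sub-differential.} Differentiating $\mathcal D$, we find
\[ \mathcal D'=-2W+\int\mu'(\la)\la_t\la_{xx}^2\,dx\le-W+C[a]^2\int J^4dx .\]
By \eqref{gn}, $\int J^4\le C\mathcal D^{7/4}W^{1/4}$ and $\mathcal D\le CW$. This gives the two inequalities
\begin{equation}\label{slope}
\mathcal D'+\tfrac12W\le C,\qquad\mathcal D'\le-\big(1-C[a]^2\mathcal D\big)W .
\end{equation}
By the first, the assumed bound on $\mathcal D$ persists up to a time $T_0>0$, and $\int_0^{T_0}W\,dt\le C$. Now suppose $C[a]^2\mathcal D(0)\le1/2$, which follows from \eqref{small} when $\vep_0$ is small. Then the second inequality shows that $\mathcal D$ is nonincreasing, with $\mathcal D'\le-\frac12W\le-c\mathcal D$. In this case the bound persists for all times, $\mathcal D$ decays exponentially, and $\int_0^\infty W\,dt\le C$.

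{\em (2) The time derivative.} The function $w=\la_t$ satisfies
\[ (m'(\la)w)_t=-\big(\mu(\la)w_{xx}+\mu'(\la)w\la_{xx}\big)_{xx}.\]
Multiplying by $w$ and integrating, we get
\[ W'+c\|w_{xx}\|^2\le C\big(\|w\|_{L^\infty}+\|J\|_{L^\infty}^2\big)W\le\frac c2\|w_{xx}\|^2+CW^2 ,\]
where the last step uses \eqref{gn}. Since $\int W\,dt\le C$, Gronwall's lemma applied to $tW$ yields
\begin{equation}\label{second}
\sup_t\,tW(t)+\int t\,\|w_{xx}\|^2dt\le C .
\end{equation}
By \eqref{gn} and H\"older's inequality,
\begin{equation}\label{third}
\int_0^T\|w\|_{L^\infty}dt\le C\Big(\int_0^T\|w\|^2dt\Big)^{3/8}\Big(\int_0^Tt\|w_{xx}\|^2dt\Big)^{1/8}\Big(\int_0^Tt^{-1/4}dt\Big)^{1/2}.
\end{equation}

{\em (3) Continuation and passage to the limit.} Fix the mollification. Away from $t=0$, \eqref{second} bounds $J$ in $H^2$ and $\la_t$ in $L^2$. Hence $\la$ is bounded in $H^4$, and $\la,\dots,\la_{xxx}$ are H\"older continuous in $(t,x)$. The Schauder estimates \cite{Ei} then bound all derivatives. So the smooth solution continues as long as the bound on $\mathcal D$ holds.

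We now remove the mollification. The solutions are bounded in $L^\infty(0,T;H^2)\cap H^1(0,T;L^2)$. A subsequence therefore converges uniformly, and $\la_{xx}$ converges weakly, so the limit is a weak solution. It inherits the bounds $|\la|\le K-\delta$, $\la_t\in L^2(0,T;L^2)$ and $\sqrt t\,\la_{txx}\in L^2(0,T;L^2)$, as well as the bounds on $\|\la_{xx}(t)\|$. By \eqref{third} it is a strong solution.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
Statement (i) is Lemma \ref{lip}. By Lemmas \ref{exist} and \ref{ws} there is a unique maximal strong solution, defined on an interval $[0,T^*)$, and (iii) holds.

By \eqref{energy}, $\|\rho(t)\|_{L^1}$ is bounded on $[0,T^*)$. Suppose that $T^*<\infty$ and that $\|\la_{xx}(t_k)\|$ stays bounded along some sequence $t_k\uparrow T^*$. Then Lemma \ref{exist}, applied at time $t_k$ with $k$ large, continues the solution beyond $T^*$. This contradiction proves (ii).

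For $T<T^*$, Theorem \ref{thm1} and (iii) show that the only limit point of the laws of $\rho^N$ is the point mass at $\rho$. This is (iv).

Finally, under \eqref{small}, Lemma \ref{exist} gives $T^*=\infty$ and $|\la|\le K-\delta$, so $\rho$ is bounded. It also gives $\operatorname{osc}\rho(t)\le C\|\la_{xx}(t)\|\le Ce^{-ct}$. Since $\int\rho$ is conserved, (v) follows.
\end{proof}

\end{document}
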